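\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[P\'olya's inequality for nonlocal operators]{P\'olya's inequality between Neumann and Dirichlet eigenvalues for nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A classical inequality of P\'olya says that the first nontrivial Neumann eigenvalue $\mu_1$ of the Laplacian is smaller than the first Dirichlet eigenvalue $\lambda_1$. We study this inequality for the fractional Laplacian $(-\Delta)^s$ with the nonlocal Neumann condition. In this setting it was known only up to a factor larger than $2$, and Bobkov and Parini asked for the optimal constant in $\mu_1\le\alpha(n,s)\lambda_1$.

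We prove that $\mu_1<\lambda_1$ in every bounded open subset of $\R^n$ and for every $s\in(0,1)$, provided that $n\ge47$. The same holds for the generator of any pure jump subordinate Brownian motion. In contrast with the local case, a restriction on the dimension is necessary: the inequality is false in a planar disc when $s$ is small.

We also determine the optimal constant asymptotically. For every $s\in(0,1)$,
$$\alpha(n,s)=\big(1+o(1)\big)\,\Gamma(1+s)\left(\frac8n\right)^s\quad\mbox{as }n\to\infty.$$
The validity of the inequality for $3\le n\le46$ is left open.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper compares the first nontrivial eigenvalue $\mu_1(\Omega)$ of the Neumann problem
\begin{equation}\label{neu}
\left\{\begin{array}{rcll}
(-\Delta)^su&=&\mu u&\textrm{in }\Omega\\
\mathcal N_su&=&0&\textrm{in }\R^n\setminus\overline\Omega
\end{array}\right.
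\end{equation}
with the first eigenvalue $\lambda_1(\Omega)$ of the same operator under the Dirichlet condition $u=0$ in $\R^n\setminus\Omega$. Throughout, $\Omega\subset\R^n$ is a nonempty bounded open set, $s\in(0,1)$, and
\[
\mathcal N_su(x):=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad
c_{n,s}:=\frac{4^s\,s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)},
\]
is the nonlocal normal derivative of Dipierro, Ros-Oton and Valdinoci \cite{DRV}.

For the Laplacian, P\'olya's inequality \cite{Pol}
\begin{equation}\label{polya}
\mu_1(\Omega)<\lambda_1(\Omega)
\end{equation}
holds in every dimension $n\ge2$. It can be deduced from the Szeg\H{o}--Weinberger and Faber--Krahn inequalities. Bobkov and Parini \cite{BP} recently showed that the first of these two inequalities is false for problem \eqref{neu}. They obtained a weak form of \eqref{polya}, with a factor larger than $2$ on the right hand side, and posed the problem of finding the optimal constant
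\[
\alpha(n,s):=\sup\left\{\frac{\mu_1(\Omega)}{\lambda_1(\Omega)}\ :\ \Omega\subset\R^n\textrm{ bounded, open and Lipschitz}\right\}.
\]
The related literature is discussed in Section~\ref{sec-comp}.

Our proof of \eqref{polya} applies to a wide class of kernels. Denote by $p_t(z):=(4\pi t)^{-n/2}e^{-|z|^2/(4t)}$ the heat kernel. We call \emph{admissible} a nonzero Borel measure $\Pi$ on $(0,\infty)$ such that $\int\min\{1,t\}\,d\Pi(t)<\infty$, and we set
\[
J(z):=\int_0^\infty p_t(z)\,d\Pi(t),\qquad
\E(u):=\frac12\iint_{\R^{2n}\setminus(\R^n\setminus\Omega)^2}|u(x)-u(y)|^2J(x-y)\,dx\,dy.
\]
The corresponding operator is $\psi(-\Delta)$, with the Bernstein function $\psi(b)=\int(1-e^{-bt})\,d\Pi(t)$. We define
\begin{align*}
\mu_1(\Omega)&:=\inf\Big\{\E(u)\ :\ \int_\Omega u^2=1,\ \int_\Omega u=0\Big\},\\
\lambda_1(\Omega)&:=\inf\Big\{\E(u)\ :\ \int_\Omega u^2=1,\ u=0\textrm{ a.e. in }\R^n\setminus\Omega\Big\},
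\end{align*}
where $u$ ranges over measurable functions on $\R^n$. The measure
\[
d\Pi_s(t):=\frac{s}{\Gamma(1-s)}\,t^{-1-s}\,dt
\]
gives $J(z)=c_{n,s}|z|^{-n-2s}$. In this case, and for Lipschitz sets, $\mu_1$ and $\lambda_1$ are the eigenvalues described above; see \cite[Theorem 3.11]{DRV} and \cite[Section 2]{BP}. Other choices of $\Pi$ give the relativistic operator $\sqrt{1-\Delta}-1$, the operator $\log(1-\Delta)$, and superpositions of fractional Laplacians.
\medskip

We now describe the contents of the paper. Section~\ref{sec-heur} explains informally why the dimension plays a role. In Section~\ref{sec-neu} we construct Neumann test functions that are adapted to $\Omega$. In Section~\ref{sec-dir} we bound $\lambda_1$ from below in terms of the amount of $\Omega$ that a Gaussian can see.

In Section~\ref{sec-main} we combine these estimates and prove the following (see Theorem~\ref{main}):
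\bigskip

\noindent{\it Let $n\ge47$. Then $\mu_1(\Omega)<\lambda_1(\Omega)$ for every admissible $\Pi$ and every bounded open set $\Omega\subset\R^n$. In particular, this holds for $(-\Delta)^s$, for all $s\in(0,1)$.}
\bigskip

In Section~\ref{sec-opt} we find the optimal constant to leading order in the dimension (see Theorem~\ref{opt}):
\bigskip

\noindent{\it There is an absolute constant $C$ such that, for all $n\ge47$ and $s\in(0,1)$,
\[
1-Cn^{-2/3}-Cn^{-3(1-s)/4}\ \le\ \frac n8\left(\frac{\alpha(n,s)}{\Gamma(1+s)}\right)^{1/s}\ \le\ 1+C\,\frac{\log n}{n}.
\]}
\bigskip

The lower bound comes from balls. Thus, for fixed $s$, balls are asymptotically optimal.

In Section~\ref{sec-plane} we show that \eqref{polya} does not hold in all dimensions $n\ge2$ (see Theorem~\ref{plane}):
\bigskip

\noindent{\it Let $B\subset\R^2$ be a disc. Then $\mu_1(B)>\lambda_1(B)$ for $(-\Delta)^s$ whenever $s$ is small enough.}
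\bigskip

These results do not give the exact value of $\alpha(n,s)$ in a fixed dimension, and they do not decide \eqref{polya} when $3\le n\le46$. We do not expect the number $47$ to be optimal.

\section{Heuristic probabilistic interpretation}\label{sec-heur}

This section is only a motivation, and it is not used in the proofs.

Consider a particle that is uniformly distributed in the unit ball and makes one Gaussian jump with density $p_t$. In the Dirichlet problem, the particle dies if it lands outside the ball. In the Neumann problem it is sent back, and it keeps as much memory of its starting point as can be read from its landing point. Inequality \eqref{polya} says that memory is lost more slowly than particles are killed.

When $n$ is large, each coordinate of the starting point has variance about $1/n$, while the jump adds a noise of variance $2t$. The fraction of memory that is kept is then about $(1+2nt)^{-1}$. The survival factor is much smaller: it is about $e^{-n^2t/4}$ for small $t$, and it decays like $t^{-n/2}$ for large $t$. Integration against $\Pi_s$ suggests that $\mu_1\approx\Gamma(1+s)(2n)^s$ and $\lambda_1\approx(n^2/4)^s$. In the plane, the two decay rates $t^{-1}$ and $t^{-n/2}$ coincide, and the advantage disappears.

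For small $s$ both quantities are close to $1$. Hence a proof for general sets cannot lose any constant factor on the long jumps. For this reason we test with a modification of the field $x/|x|^2$, familiar from the James--Stein estimator \cite{JS}, whose quadratic variation is controlled pointwise by its own size.

\section{The Neumann eigenvalue}\label{sec-neu}

We write $P_t$ for the convolution with $p_t$, and $\nu:=\frac n2-1$. We will use that, for $b>0$,
\begin{equation}\label{ints}
\begin{gathered}
\int(1-e^{-bt})\,d\Pi_s=b^s,\qquad
\int\frac{t}{b+t}\,d\Pi_s=\Gamma(1+s)\,b^{-s},\\
\int\frac{t}{(b+t)^2}\,d\Pi_s=s\,\Gamma(1+s)\,b^{-1-s},
\end{gathered}
\end{equation}
and that replacing $t$ by $\kappa t$ in an integrand multiplies its $\Pi_s$-integral by $\kappa^s$.

In this section we assume that $n\ge33$, and we set
\[
\kappa:=2n+4,\qquad\delta:=\frac{n-12}{n+2}\in\Big[\frac35,1\Big).
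\]

\subsection{A family of test fields}

Given $a>0$, we define
\[
g_a(\rho):=\frac1{\rho\,(1+\rho/a^2)^2},\qquad f_a(\rho):=\rho\,g_a(\rho)^2,\qquad\Phi_a(x):=g_a(|x|^2)\,x.
\]
Thus $|\Phi_a(x)|^2=f_a(|x|^2)$. We want to estimate
\[
D_t(x):=\int_{\R^n}|\Phi_a(x)-\Phi_a(y)|^2\,p_t(x-y)\,dy.
\]

\begin{lem}\label{lem-heat}
For $t>0$, $x\ne0$ and $\rho:=|x|^2$,
\[
\frac{D_t(x)}{f_a(\rho)}\le1-2\,\frac{g_a(\rho+\kappa t)}{g_a(\rho)}+\frac{f_a(\rho+\delta\kappa t)}{f_a(\rho)}.
\]
\end{lem}

\begin{proof}
We have $D_t=|\Phi_a|^2-2\Phi_a\cdot P_t\Phi_a+P_t|\Phi_a|^2$. For $\sigma\ge0$, a Gaussian integration gives
\[
P_t\big(e^{-\sigma|y|^2}y\big)(x)=(1+4\sigma t)^{-\frac n2-1}\,e^{-\frac{\sigma\rho}{1+4\sigma t}}\,x,
\]
and the coefficient of $x$ is at least $e^{-\sigma(\rho+\kappa t)}$. The function $g_a$ is a product of Laplace transforms of positive functions, so it is itself such a transform. Integrating in $\sigma$, we obtain
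\[
\Phi_a(x)\cdot P_t\Phi_a(x)\ge\rho\,g_a(\rho)\,g_a(\rho+\kappa t).
\]

It remains to prove that $P_t|\Phi_a|^2(x)\le f_a(\rho+\delta\kappa t)$. The function
\[
\ell(r):=-\frac{rf_a'(r)}{f_a(r)}=1+\frac{4r}{a^2+r}
\]
is increasing and takes values in $[1,5]$. Therefore
\[
\frac{rf_a''(r)}{|f_a'(r)|}=1+\ell(r)-\frac{r\ell'(r)}{\ell(r)}\le6.
\]
For $\epsilon>0$, let $v(x,t):=f_a(|x|^2+\delta\kappa t+\epsilon)$. Since $\delta\kappa=2n-24$, we find
\[
v_t-\Delta v=24\,|f_a'|-4|x|^2f_a''\ge0.
\]
As $v$ is smooth and bounded, the comparison principle gives $P_tv(\cdot,0)\le v(\cdot,t)$. We conclude by letting $\epsilon\to0$.
\end{proof}

\begin{lem}\label{lem-point}
For $t>0$ and $x\neq0$,
\begin{equation}\label{point1}
D_t(x)\le\Big(1-\big(1+\kappa t/|x|^2\big)^{-3}\Big)\,|\Phi_a(x)|^2.
\end{equation}
Moreover, for every $s\in(0,1)$,
\begin{equation}\label{point2}
\int D_t(x)\,d\Pi_s(t)\le\Gamma(1+s)\left[\frac{\kappa}{\delta^5}\Big(\frac1{|x|^2}+\frac{54}{a^2}\Big)\right]^s|\Phi_a(x)|^2.
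\end{equation}
\end{lem}

\begin{proof}
Let $\rho:=|x|^2$, $b:=a^2+\rho$, and
\[
X:=\frac{\rho}{\rho+\kappa t},\qquad H:=\Big(\frac{b}{b+\kappa t}\Big)^2\in[X^2,1].
\]
Let $X_-$ and $H_-$ be the same expressions with $\delta\kappa$ in place of $\kappa$. Lemma~\ref{lem-heat} reads
\begin{equation}\label{XH}
\frac{D_t(x)}{f_a(\rho)}\le1-2XH+X_-H_-^2.
\end{equation}

Since $1+\delta y\ge(1+y)^\delta$ for $y\ge0$, and $\delta\ge3/5$, we have $X_-\le X^{3/5}$ and $H_-^2\le H^{6/5}$. Also, $X_-\le2X/(1+X)$, because $\delta\ge1/2$. The function $h\mapsto2Xh-X_-h^{6/5}$ is concave. At $h=X^2$ it is at least $2X^3-X^3=X^3$, and at $h=1$ it is at least $2X^2/(1+X)\ge X^3$. Hence it is at least $X^3$ at $h=H$, which proves \eqref{point1}.

To prove \eqref{point2}, we write the right hand side of \eqref{XH} as
\[
(1-X)+X(1-H)^2+(X_-H_-^2-XH^2).
\]
By \eqref{ints}, the integral of the first term is $I:=\Gamma(1+s)(\kappa/\rho)^s$. For the second one, we use $X\le\rho/(\kappa t)$ and $1-H\le2\kappa t/(b+\kappa t)$ to get
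\[
\int X(1-H)^2\,d\Pi_s\le4\rho\int\frac{\kappa t}{(b+\kappa t)^2}\,d\Pi_s\le4s\,\frac\rho b\,I.
\]
For the third one, scaling and the bound $XH^2\ge X^5\ge1-5(1-X)$ give
\[
\int(X_-H_-^2-XH^2)\,d\Pi_s=(1-\delta^s)\int(1-XH^2)\,d\Pi_s\le5s\log(1/\delta)\,I.
\]
Using $1+y\le e^y$, we see that the sum of the three integrals is at most $I\,(\delta^{-5}e^{4\rho/b})^s$. Finally, $e^{4\rho/b}\le1+(e^4-1)\rho/b\le1+54\rho/a^2$ by convexity.
\end{proof}

\subsection{The choice of the center and of the scale}

We measure the local size of $\Omega$ by
\[
M(\tau):=\sup_{c\in\R^n}\int_\Omega e^{-|x-c|^2/(4\tau)}\,dx,\qquad\tau>0,
\]
and we set
\[
A_R:=\int_{B_R}\frac{dx}{|x|^2}=\frac{\pi^{n/2}R^{2\nu}}{\nu\,\Gamma(\nu+1)}.
\]
The next result produces one radius $R$ that will control both eigenvalues.

\begin{lem}\label{lem-center}
Let $a_0\ge0$. After a translation of $\Omega$, there exist $a>0$ and $R>0$ such that $a\ge a_0$ and
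\begin{gather}
\int_\Omega\Phi_a=0,\label{c1}\\
\int_\Omega\frac{|\Phi_a(x)|^2}{|x|^2}\,dx\le\frac{n-2}{(n-4)R^2}\int_\Omega|\Phi_a|^2,\label{c2}\\
M(\tau)\le32\,\tau A_R\quad\textrm{for all }\tau>0\textrm{ with }8\tau\ge a_0^2.\label{c3}
\end{gather}
\end{lem}

\begin{proof}
For $z\in\R^n\setminus\{0\}$, let $w:=(1+|z|^2)^{-1}$ and
\[
U(z):=\frac12\int_{|z|^2}^\infty g_1(\rho)\,d\rho=\frac12\sum_{j\ge2}\frac{w^j}{j}.
\]
Then $\nabla U=-\Phi_1$, $-z\cdot\nabla U=w^2$ and $|\Phi_1|^2=w^5/(1-w)$. We have
\begin{equation}\label{Ulow}
U(z)\ge\frac{w^2}4\ge\frac14\,e^{-2|z|^2}.
\end{equation}
Moreover, since $\frac34w\le w^3+\frac18+\frac18$ by the inequality of arithmetic and geometric means,
\begin{equation}\label{Uup}
3U+z\cdot\nabla U\le-\frac{w^2}4+\frac{w^3}{2(1-w)}=\frac{w^2}{1-w}\cdot\frac{3w-1}{4}\le|\Phi_1|^2.
\end{equation}

Now consider the positive function
\[
V(c,b):=\frac1{b^2}\int_\Omega U\Big(\frac{x-c}{b}\Big)\,dx,\qquad c\in\R^n,\ b>0.
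\]
It is of class $C^1$, because $|\nabla U(z)|\le|z|^{-1}$ and $\Omega$ is bounded. From $U(z)\le C\min\{|z|^{-1},|z|^{-4}\}$ we get $V(c,b)\le C_\Omega\min\{b^{-1},b^2\}$. We also get that $V(c,b)\to0$ as $|c|\to\infty$, uniformly for bounded $b$. Hence $V$ attains its maximum over the set $\{b>0,\ b\ge a_0\}$. After a translation, we may suppose that it does so at $(0,a)$.

The condition $\nabla_cV(0,a)=0$ is \eqref{c1}. The condition $\partial_bV(0,a)\le0$ says that
\[
\int_\Omega(2U+z\cdot\nabla U)(x/a)\,dx\ge0.
\]
We define $R$ by $A_R=\int_\Omega|\Phi_a|^2$. By the last inequality and \eqref{Uup},
\[
V(0,a)\le\frac1{a^2}\int_\Omega|\Phi_1(x/a)|^2\,dx=A_R.
\]
Thus $V(c,b)\le A_R$ for all $c$ and all $b\ge a_0$. Choosing $b^2=8\tau$ and using \eqref{Ulow}, we obtain \eqref{c3}.

Finally, since $|\Phi_a(x)|\le|x|^{-1}$,
\[
\int_\Omega|\Phi_a|^2\Big(\frac1{|x|^2}-\frac1{R^2}\Big)dx\le\int_{B_R}\frac1{|x|^2}\Big(\frac1{|x|^2}-\frac1{R^2}\Big)dx=\frac{2A_R}{(n-4)R^2},
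\]
which is \eqref{c2}.
\end{proof}

\subsection{Upper bounds}

For an admissible measure $\Pi$, the function
\[
\Psi(y):=\int\Big(1-\big(1+yt/3\big)^{-3}\Big)\,d\Pi(t),\qquad y>0,
\]
is finite and strictly increasing.

\begin{prop}\label{prop-neu}
Let $a$ and $R$ be as in Lemma~\ref{lem-center}. Then, for every admissible~$\Pi$,
\begin{equation}\label{neu1}
\mu_1(\Omega)\le\Psi\left(\frac{6(n+2)(n-2)}{(n-4)R^2}\right).
\end{equation}
If $\Pi=\Pi_s$, then also
\begin{equation}\label{neu2}
\mu_1(\Omega)\le\Gamma(1+s)\left[\frac\kappa{\delta^5}\Big(\frac{n-2}{(n-4)R^2}+\frac{54}{a^2}\Big)\right]^s.
\end{equation}
\end{prop}

\begin{proof}
By the symmetry of $J$, every measurable $u$ satisfies
\[
\E(u)\le\int_\Omega\int_{\R^n}|u(x)-u(y)|^2J(x-y)\,dy\,dx.
\]
The components of $\Phi_a$ belong to $L^2(\Omega)$ and have zero mean, by \eqref{c1}. Using them as test functions and adding up, we get
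\[
\mu_1(\Omega)\int_\Omega|\Phi_a|^2\le\int_\Omega\int D_t(x)\,d\Pi(t)\,dx.
\]
The factors that multiply $|\Phi_a|^2$ in \eqref{point1} and \eqref{point2} are concave and increasing functions of $|x|^{-2}$. Both claims now follow from \eqref{c2} and Jensen's inequality for the probability measure $A_R^{-1}|\Phi_a|^2\,dx$ on $\Omega$.
\end{proof}

\section{The Dirichlet eigenvalue}\label{sec-dir}

We extend the functions of $L^2(\Omega)$ by zero and define
\[
N(t):=\sup\big\{\langle P_t\varphi,\varphi\rangle\ :\ \varphi\in L^2(\Omega),\ \|\varphi\|_2=1\big\}.
\]
For such functions, $\E(\varphi)=\int(1-\langle P_t\varphi,\varphi\rangle)\,d\Pi$. Hence
\begin{equation}\label{lamN}
\lambda_1(\Omega)\ge\int\big(1-N(t)\big)\,d\Pi(t).
\end{equation}
Schur's test gives
\begin{equation}\label{schur}
N(t)\le(4\pi t)^{-n/2}M(t).
\end{equation}
Also, $\langle P_t\varphi,\varphi\rangle=\int e^{-t|\xi|^2}|\widehat\varphi(\xi)|^2\,d\xi$, where the Fourier transform is unitary. Therefore $N$ is nonincreasing and, by Jensen's inequality,
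\begin{equation}\label{holder}
N(t)\le N(t_1)^{t/t_1}\quad\textrm{for }0<t\le t_1.
\end{equation}

\begin{lem}\label{lem-dir}
Suppose that $N(t)\le(t_0/t)^m$ for all $t>0$, with $m\ge3$, and let $K:=m/(et_0)$. Then $N(t)\le(1+Kt/3)^{-3}$ for all $t>0$, and $\lambda_1(\Omega)\ge\Psi(K)$.
\end{lem}

\begin{proof}
Let $t_1:=et_0$, so that $Kt_1=m$ and $N(t_1)\le e^{-m}$. If $t\le t_1$, then \eqref{holder} gives $N(t)\le e^{-Kt}\le(1+Kt/3)^{-3}$. If $t\ge t_1$, then
\[
N(t)\le e^{-m}\Big(\frac{t_1}t\Big)^m\le\Big(1+\frac m3\Big)^{-3}\Big(\frac{t_1}t\Big)^3\le\Big(1+\frac{Kt}3\Big)^{-3}.
\]
The bound for $\lambda_1$ follows from \eqref{lamN}.
\end{proof}

Schur's test loses a constant factor. To identify the optimal constant we need the following local Faber--Krahn inequality, which is sharp to leading order in $n$. From now on, $C$ denotes absolute constants that may change from line to line.

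\begin{prop}\label{prop-FK}
Let $\Pi=\Pi_s$, and suppose that
\begin{equation}\label{Mhyp}
M(\tau)\le4(n+8\tau)A_1\quad\textrm{for all }\tau>0.
\end{equation}
If $n$ is larger than an absolute constant, then
\[
\lambda_1(\Omega)\ge\left[\frac{n^2}4\Big(1-C\,\frac{\log n}n\Big)\right]^s.
\]
\end{prop}

\begin{proof}
We use the sharp Young inequality \cite{Bec,BL} for the heat kernel; see also \cite{Wei}. It states that, if $\theta\in(0,1)$ and $q=2/(1+\theta)$, then
\begin{equation}\label{young}
\langle P_th,h\rangle\le\left[\Big(\frac\theta{\pi t}\Big)^\theta\,\frac{(1-\theta)^{1-\theta}}{(1+\theta)^{1+\theta}}\right]^{n/2}\|h\|_{L^q(\R^n)}^2.
\end{equation}
We choose
\[
\theta:=n^{-1/2},\qquad\epsilon:=\frac\theta n,\qquad t_1:=2\epsilon,\qquad t_2:=\frac{t_1}{1-\epsilon},
\]
and we let $G_c(x):=e^{-|x-c|^2/4}$. Since $\frac1{4t_1}=\frac1{4t_2}+\frac18$, we have
\[
p_{t_1}(x-y)=\big(2\pi(1-\epsilon)\big)^{-n/2}\int_{\R^n}G_c(x)\,p_{t_2}(x-y)\,G_c(y)\,dc.
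\]
Let $\varphi\in L^2(\Omega)$ with $\|\varphi\|_2=1$. By H\"older's inequality,
\[
\|\varphi G_c\|_q^2\le\Big(\int_\Omega G_c^{2\epsilon/\theta}\Big)^\theta\int_\Omega\varphi^2G_c^{2-2\epsilon}\le M(n/2)^\theta\int_\Omega\varphi^2G_c^{2-2\epsilon}.
\]
The integral in $c$ of the last factor is $(2\pi/(1-\epsilon))^{n/2}$. We apply \eqref{young} to $h=\varphi G_c$ at time $t_2\ge t_1$ and integrate in $c$. This gives
\[
N(t_1)^{2/n}\le(1-\epsilon)^{-2}\Big(\frac n{2\pi}\Big)^\theta\,\frac{(1-\theta)^{1-\theta}}{(1+\theta)^{1+\theta}}\,M(n/2)^{2\theta/n}.
\]
The quotient involving $\theta$ equals $e^{-2\theta+O(\theta^3)}$. By \eqref{Mhyp} and Stirling's formula, $M(n/2)^{2/n}\le\frac{2\pi e}n\,e^{C\log n/n}$. Consequently,
\[
\frac2n\log N(t_1)\le-\theta\Big(1-C\,\frac{\log n}n\Big).
\]
Equivalently, $N(t_1)\le e^{-Kt_1}$ with $K:=\frac{n^2}4\big(1-C\frac{\log n}n\big)$. By \eqref{holder}, $N(t)\le e^{-Kt}$ for all $t\le t_1$.

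For large $n$ we have $Kt_1\ge\sqrt n/4\ge1$. Hence $N(t)\le e^{-\sqrt n/4}$ for $t\ge t_1$. For $t\ge1$, inequalities \eqref{schur} and \eqref{Mhyp} give $N(t)\le e^{-\sqrt n/4}/t$. Since $\Gamma(1-s)\ge1$ and $t_1^{-s}\le K^s$, we conclude that, for large $n$,
\[
\int_{t_1}^\infty N(t)\,d\Pi_s\le sK^se^{-\sqrt n/4}\big(1+\log(1/t_1)\big)\le\frac snK^s.
\]
By \eqref{lamN} and \eqref{ints}, $\lambda_1(\Omega)\ge K^s(1-s/n)\ge K^s(1-1/n)^s$.
\end{proof}

\section{P\'olya's inequality}\label{sec-main}

\begin{thm}\label{main}
Let $n\ge47$, let $\Pi$ be admissible, and let $\Omega\subset\R^n$ be a nonempty bounded open set. Then $\mu_1(\Omega)<\lambda_1(\Omega)$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem-center} with $a_0=0$. We have $\Gamma(\nu+1)\ge\sqrt{2\pi\nu}\,(\nu/e)^\nu$, and $\nu\sqrt{2\pi\nu}\ge8e^3$ because $\nu\ge22$. So \eqref{schur} and \eqref{c3} give, for all $t>0$,
\[
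N(t)\le\frac{8}{\nu\,\Gamma(\nu+1)}\Big(\frac{R^2}{4t}\Big)^\nu\le e^{-3}\Big(\frac{eR^2}{4\nu t}\Big)^\nu\le\Big(\frac{eR^2}{4(\nu+3)t}\Big)^\nu.
\]
By Lemma~\ref{lem-dir},
\[
\lambda_1(\Omega)\ge\Psi\left(\frac{4\nu(\nu+3)}{e^2R^2}\right)=\Psi\left(\frac{(n-2)(n+4)}{e^2R^2}\right).
\]
In view of \eqref{neu1} and of the strict monotonicity of $\Psi$, it is enough to have
\[
n^2-16>6e^2(n+2).
\]
This holds for $n=47$, since $6e^2<44.4$ and $44.4\cdot49<2193$. It then holds for all larger $n$ as well.
\end{proof}

\section{The optimal constant}\label{sec-opt}

Here $\Pi=\Pi_s$, and $B$ is the unit ball of $\R^n$.

\subsection{The Neumann eigenvalue of the ball}

The following lemma is a case of a known contraction estimate for the heat flow \cite{CCSW,KO}. We include its short proof.

\begin{lem}\label{lem-channel}
Let $n\ge2$, and let $u\in L^2(B)$ have zero mean. Then
\[
\int_{\R^n}\min_{b\in\R}\int_B|u(x)-b|^2p_t(x-y)\,dx\,dy\ge\frac{2(n-1)t}{1+2(n-1)t}\int_Bu^2.
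\]
\end{lem}

\begin{proof}
Let $\omega_t:=P_t\chi_B$, $v_t:=P_t(u\chi_B)/\omega_t$ and $F(t):=\int v_t^2\,\omega_t$. The left hand side equals $\int_Bu^2-F(t)$. In particular $F(t)\le\int_Bu^2$, and by density we may suppose that $u$ is bounded. Then $v_t$ and $\nabla v_t$ are bounded for each $t>0$, and an integration by parts gives $F'(t)=-2\int|\nabla v_t|^2\,\omega_t$.

By separation of variables, the first nontrivial Neumann eigenvalue of the Laplacian in $B$ is at least $n-1$. The Gaussian $p_t$ has Poincar\'e constant $2t$, and Poincar\'e constants are subadditive under convolution. Since $\int v_t\,\omega_t=0$, it follows that
\[
F(t)\le\Big(\frac1{n-1}+2t\Big)\int|\nabla v_t|^2\,\omega_t.
\]
Hence $(1+2(n-1)t)F(t)$ is nonincreasing, and so it is at most $\int_Bu^2$.
\end{proof}

\begin{prop}\label{prop-ball}
For $n\ge6$ and $s\in(0,1)$,
\[
\mu_1(B)\ge\Gamma(1+s)\,(2n-2)^s\big(1-Cs\,n^{-3(1-s)/4}\big).
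\]
\end{prop}

\begin{proof}
Let $u$ be measurable in $\R^n$, with $\int_Bu=0$ and $\int_Bu^2=1$. We write $\E(u)=\int\E_t(u)\,d\Pi_s$, where $\E_t$ is the energy with kernel $p_t$. Then
\[
\E_t(u)=\int_B\int_Bu(x)^2p_t(x-y)\,dx\,dy+\int_{\R^n\setminus B}\int_B|u(x)-u(y)|^2p_t(x-y)\,dx\,dy-\langle P_t(u\chi_B),u\chi_B\rangle.
\]
We apply Lemma~\ref{lem-channel}, comparing the minimum with $b=0$ for $y\in B$ and with $b=u(y)$ for $y\notin B$. We find
\[
\E_t(u)\ge m(t)-N(t),\qquad m(t):=\frac{2(n-1)t}{1+2(n-1)t}.
\]
Since also $\E_t(u)\ge0$, formula \eqref{ints} gives
\[
\mu_1(B)\ge\Gamma(1+s)(2n-2)^s-\int\min\{m(t),N(t)\}\,d\Pi_s.
\]
Now $N(t)\le|B|(4\pi t)^{-n/2}\le(e/(2nt))^{n/2}$. Hence $N(t)\le C(n^2t)^{-3}$, by Lemma~\ref{lem-dir}. We use this bound for $t\ge T:=n^{-7/4}$, and the bound $m(t)\le2nt$ for $t\le T$. The last integral is then at most
\[
\frac{s\,T^{-s}\,n^{-3/4}}{\Gamma(1-s)}\Big(\frac2{1-s}+C\Big)\le Cs\,n^s\,n^{-3(1-s)/4}.\qedhere
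\]
\end{proof}

\subsection{The limit of large dimensions}

\begin{thm}\label{opt}
There is an absolute constant $C$ such that, for all $n\ge47$ and $s\in(0,1)$,
\[
1-Cn^{-2/3}-Cn^{-3(1-s)/4}\le\frac n8\left(\frac{\alpha(n,s)}{\Gamma(1+s)}\right)^{1/s}\le1+C\,\frac{\log n}n.
\]
The same is true if the supremum defining $\alpha(n,s)$ is taken over all bounded open sets.
\end{thm}

\begin{proof}
We begin with the upper bound. Theorem~\ref{main} gives $\alpha(n,s)\le1$, and $\Gamma(1+s)^{-1/s}$ is bounded on $(0,1)$. So, up to enlarging $C$, we may suppose that $n$ is as large as Proposition~\ref{prop-FK} requires.

Let $\Omega$ be bounded and open, with $\mu_1(\Omega)>0$. Under dilations, both eigenvalues are homogeneous of degree $-2s$. We may therefore suppose that
\[
\mu_1(\Omega)=\Gamma(1+s)\left[\frac\kappa{\delta^5}\Big(\frac{n-2}{n-4}+\frac{54}n\Big)\right]^s.
\]
In particular, $\mu_1(\Omega)\le\Gamma(1+s)(2n+C)^s$. We apply Lemma~\ref{lem-center} with $a_0=\sqrt n$. Then \eqref{neu2} forces $R\le1$. Since $M$ is nondecreasing, \eqref{c3} implies \eqref{Mhyp}. By Proposition~\ref{prop-FK},
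\[
\frac{\mu_1(\Omega)}{\lambda_1(\Omega)}\le\Gamma(1+s)\left[\frac8n\Big(1+C\,\frac{\log n}n\Big)\right]^s.
\]

For the lower bound we take $\Omega=B$. We may suppose that the left hand side of the claim is positive. Let $\varphi$ be the normalized first Dirichlet eigenfunction of the Laplacian in $B$. Its eigenvalue is $j_\nu^2$, where $j_\nu=\nu+O(\nu^{1/3})$ is the first positive zero of the Bessel function $J_\nu$; see \cite[Chapter XV]{Wat}. By Jensen's inequality,
\[
\lambda_1(B)\le\int|\xi|^{2s}|\widehat\varphi(\xi)|^2\,d\xi\le j_\nu^{2s}\le\left[\frac{n^2}4\big(1+Cn^{-2/3}\big)\right]^s.
\]
We conclude by Proposition~\ref{prop-ball} and the inequality $1-sy\ge(1-y)^s$ for $y\in[0,1]$.
\end{proof}

\section{A counterexample in the plane}\label{sec-plane}

In this section $B$ is the unit disc of $\R^2$, $\Pi=\Pi_s$, and $\gamma$ is Euler's constant. We compare the two eigenvalues to first order in $s$. For $L\ge3$ and $u\in L^2(B)$, we set
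\[
Q_L(u):=\frac12\int_B\int_B\frac{|u(x)-u(y)|^2}{\pi|x-y|^2}\,dx\,dy+\int_{1<|y|<L}\min_{b\in\R}\int_B\frac{|u(x)-b|^2}{\pi|x-y|^2}\,dx\,dy.
\]

\begin{lem}\label{lem-log}
If $u\in L^2(B)$ has zero mean, then
\[
Q_L(u)\ge\Big(\log(L^2-1)+\frac34\Big)\int_Bu^2.
\]
\end{lem}

\begin{proof}
We write $u(\sqrt\rho\,e^{i\vartheta})=\sum_{l\in\Z}u_l(\rho)e^{il\vartheta}$. Then
\[
\int_Bu^2=\pi\sum_l\int_0^1|u_l|^2\,d\rho,\qquad\int_0^1u_0\,d\rho=0.
\]
The Fourier series of the Poisson kernel gives, for $\rho\ne r$,
\[
\frac1{2\pi}\int_0^{2\pi}\frac{e^{il\vartheta}\,d\vartheta}{|\sqrt\rho\,e^{i\vartheta}-\sqrt r|^2}=\frac{\zeta^{|l|}}{|\rho-r|},\qquad\zeta:=\Big(\frac{\min\{\rho,r\}}{\max\{\rho,r\}}\Big)^{1/2}.
\]
In the exterior term we use the variable $v=|y|^{-2}$ and the function $W(v):=-\log(1-v)$, which equals $\int_B\pi^{-1}|x-y|^{-2}\,dx$. The minimum in $b$ is attained at the weighted mean of $u$. By Parseval's identity we obtain $Q_L(u)=\pi\sum_l(I_l+E_l)$, where
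\begin{align*}
I_l&:=\frac12\int_0^1\!\!\int_0^1\frac{|u_l(\rho)|^2+|u_l(r)|^2-2\zeta^{|l|}\,\mathrm{Re}\big(u_l(\rho)\overline{u_l(r)}\big)}{|\rho-r|}\,d\rho\,dr,\\
E_l&:=\int_{L^{-2}}^1\left(\frac1v\int_0^1\frac{|u_l|^2\,d\rho}{1-v\rho}-\frac{v^{|l|}}{W(v)}\left|\int_0^1\frac{u_l\,\rho^{|l|/2}\,d\rho}{1-v\rho}\right|^2\right)dv.
\end{align*}
The integrands in $I_l$ and $E_l$ are nonnegative. It suffices to prove the claim for each $l$.
\medskip

\emph{Case 1: $l=0$}. Since $|\rho-r|\le1$ and $u_0$ has zero mean, $I_0\ge\int|u_0|^2$. The integrand in $E_0$ is
\[
\frac1v\min_b\int_0^1\frac{|u_0-b|^2}{1-v\rho}\,d\rho\ge\frac1v\int_0^1|u_0|^2.
\]
Hence $I_0+E_0\ge(1+\log L^2)\int|u_0|^2$.
\medskip

\emph{Case 2: $l\ne0$}. Let $F(\rho):=1-\rho/3$ and $G(\rho):=\sqrt\rho\,F(\rho)$. We use $\zeta^{|l|}\le\zeta$ and
\[
2|u_l(\rho)||u_l(r)|\le|u_l(\rho)|^2\frac{G(r)}{G(\rho)}+|u_l(r)|^2\frac{G(\rho)}{G(r)}.
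\]
The quotient $(1-\zeta G(r)/G(\rho))/|\rho-r|$ is positive. Indeed, it equals $\frac{1-(\rho+r)/3}{\rho F(\rho)}$ for $r<\rho$, and $\frac1{3F(\rho)}$ for $r>\rho$. Integrating it in $r$, we get
\begin{equation}\label{Il}
I_l\ge\int_0^1\frac{|u_l|^2}{F}\Big(\frac43-\frac56\rho\Big)\,d\rho.
\end{equation}

Next, consider on $(0,1)$ the probability measure $d\sigma_v:=\frac{v\,d\rho}{W(v)(1-v\rho)}$, and set $\phi(v):=\int\rho F\,d\sigma_v$. The function $h(\rho):=\rho F(\rho)-\frac7{18}$ satisfies $\int_0^1h\,d\rho=0$ and $h\le\frac5{18}$. Thus $\int h\,d\sigma_v=v\int\rho h\,d\sigma_v\le\frac5{18}v$, that is,
\begin{equation}\label{phi}
\phi(v)\le\frac23-\frac5{18}(1-v).
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\frac{v^{|l|}}{W(v)}\left|\int_0^1\frac{u_l\,\rho^{|l|/2}\,d\rho}{1-v\rho}\right|^2\le\phi(v)\int_0^1\frac{|u_l|^2\,d\rho}{F\,(1-v\rho)}.
\]
Since $\phi\le\frac23\le F$, Tonelli's theorem applies and gives
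\[
E_l\ge\int_0^1|u_l|^2\int_{L^{-2}}^1\Big(\frac1v-\frac{\phi(v)}{F(\rho)}\Big)\frac{dv}{1-v\rho}\,d\rho.
\]
Moreover, using \eqref{phi} in the second formula,
\begin{gather*}
\int_{L^{-2}}^1\frac{dv}{v(1-v\rho)}=\log\frac{L^2-\rho}{1-\rho}\ge\log(L^2-1)+W(\rho),\\
\int_0^1\frac{\phi(v)\,dv}{1-v\rho}\le\frac{2W(\rho)}{3\rho}-\frac5{36}.
\end{gather*}
Together with \eqref{Il}, these estimates yield
\[
I_l+E_l-\Big(\log(L^2-1)+\frac34\Big)\int_0^1|u_l|^2\ge\int_0^1\frac{|u_l|^2}F\,Z\,d\rho,
\]
where
\[
Z(\rho):=\frac7{12}(1-\rho)+\frac5{36}-\frac{(1-\rho)(2-\rho)}3\cdot\frac{W(\rho)}\rho.
\]
Let $z:=\sqrt{1-\rho}$. The logarithmic mean is larger than the geometric mean, so $W(\rho)/\rho\le1/z$. Therefore
\[
36\,Z\ge21z^2+5-12z-12z^3\ge9z^2-12z+5=(3z-2)^2+1>0.\qedhere
\]
\end{proof}

\begin{thm}\label{plane}
For the unit disc $B\subset\R^2$ and the operator $(-\Delta)^s$,
\[
\liminf_{s\to0}\frac{\mu_1(B)-\lambda_1(B)}s\ge4\log2-\frac{11}4>0.
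\]
In particular, $\alpha(2,s)>1$ for all small $s$.
\end{thm}

\begin{proof}
Fix $L\ge3$, and let $u$ satisfy $\int_Bu=0$ and $\int_Bu^2=1$. If $x\in B$ and $|y|<L$, then $|x-y|^{-2s}\ge(L+1)^{-2s}$. If $x\in B$ and $|y|\ge L$, we use $|x-y|\le|y|+1$ and $\int_B|u(x)-u(y)|^2\,dx\ge1$. This gives
\[
\E(u)\ge\pi c_{2,s}(L+1)^{-2s}Q_L(u)+c_{2,s}\int_{|y|>L}\frac{dy}{(|y|+1)^{2+2s}}.
\]
Computing the last integral and applying Lemma~\ref{lem-log}, we find
\[
\mu_1(B)\ge\pi c_{2,s}(L+1)^{-2s}\left(\log(L^2-1)+\frac34+\frac1s-\frac2{(1+2s)(L+1)}\right).
\]
We have $\pi c_{2,s}=s+s^2(\log4-2\gamma)+O(s^3)$. Letting first $s\to0$ and then $L\to\infty$, we obtain
\begin{equation}\label{mulog}
\liminf_{s\to0}\frac{\mu_1(B)-1}s\ge\log4-2\gamma+\frac34.
\end{equation}

For the Dirichlet eigenvalue we test with $(1-|x|^2)_+^{1/2}$. Its Fourier transform is a multiple of $|\xi|^{-3/2}J_{3/2}(|\xi|)$. Hence $\lambda_1(B)\le S(s)/S(0)$, where
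\[
S(s):=\int_0^\infty J_{3/2}(k)^2\,k^{2s-2}\,dk=\frac{4^{s-1}\,\Gamma(2-2s)\,\Gamma(1+s)}{\Gamma(\frac32-s)^2\,\Gamma(3-s)}
\]
by the Weber--Schafheitlin formula \cite[Section 13.41]{Wat}. The values of $\Gamma'/\Gamma$ at $1$, $\frac32$, $2$ and $3$ are $-\gamma$, $2-\gamma-\log4$, $1-\gamma$ and $\frac32-\gamma$, respectively. Therefore
\[
\limsup_{s\to0}\frac{\lambda_1(B)-1}s\le\frac{S'(0)}{S(0)}=\frac72-2\gamma-\log4.
\]
We subtract this from \eqref{mulog}, and we note that $4\log2>2.77$.
\end{proof}

\section{Comparison with previous works}\label{sec-comp}

For the Laplacian, inequality \eqref{polya} goes back to \cite{Pol}. It was extended to all indices by Friedlander \cite{Fri} and Filonov \cite{Fil1}. More recently, Filonov \cite{Fil2} showed that in large dimensions there are exponentially many Neumann eigenvalues below $\lambda_1$. Theorem~\ref{plane} shows that, for problem \eqref{neu} in the plane, the analogue of the Friedlander--Filonov inequality already fails at the first index.

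The Neumann condition in \eqref{neu}, its energy and its spectrum were introduced in \cite{DRV}. The work closest to ours is \cite{BP}. There it is proved that $\mu_1$ has no maximizer among Lipschitz sets of given volume, and that
\[
\alpha(n,s)\le\frac{2\,(n+2s)^{1+2s/n}}{n\,(2s)^{2s/n}}.
\]
To our knowledge this was the best available bound. Its right hand side always exceeds $2$.

A different comparison is studied by Kwa\'snicki and Wszo{\l}a \cite{KW}, who extend results of DeBlassie, Chen and Song, and Nazarov. For complete Bernstein functions $\psi$, they place the $k$-th Dirichlet eigenvalue of $\psi(-\Delta)$ between the values of $\psi$ at the $k$-th Neumann and Dirichlet eigenvalues of the classical Laplacian. There is no shift of the index in this result, and the condition $\mathcal N_su=0$ is not involved. The bound $\lambda_1(B)\le j_\nu^{2s}$ used in Section~\ref{sec-opt} is its simplest case.

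Several ingredients of our proofs come from elsewhere:
\begin{itemize}
\item Testing with the components of a centered radial field, and comparing with a ball as in \eqref{c2}, is Weinberger's method \cite{Wbg}. The maximization over both centers and scales resembles the definition of entropy in \cite{CM}.
\item The principle that $\lambda_1$ is controlled by the local volume of $\Omega$, and the averaging over translated cut-offs that proves it, are due to Lieb \cite{Lie}. In Proposition~\ref{prop-FK} we combine this averaging with the sharp Young inequality.
\item Lemma~\ref{lem-channel} and its proof follow \cite{CCSW,KO}.
\item The expansion to first order in $s$ is the one that leads to the logarithmic Laplacian \cite{CW}. Case~2 of Lemma~\ref{lem-log} is a ground state substitution, as in \cite{FS}.
\end{itemize}

The main new steps are the pointwise estimates of Lemma~\ref{lem-point}, which hold for jumps of every size with one test field, and the choice of scale in Lemma~\ref{lem-center}. Together they link the two eigenvalues without using the volume of $\Omega$.

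\end{document}
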